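\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\d{{\rm d}}

\begin{document}

\begin{center}
{\LARGE Conjugate points and signature change in\\[2mm] 2-dimensional black-hole models of loop quantum gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Signature change in holonomy-modified black-hole models is usually inferred from the sign of a structure function. Here, it is derived from the evolution of matter, for all 2-dimensional dilaton models defined by a mass function. Scalar fields with well-posed evolution can be coupled without anomalies along an arc of slicings if and only if a Hill equation, whose potential is the structure function, has no conjugate points on the arc. The obstruction holds at any finite derivative order. The coupling is explicit and can exist where the structure function is negative. Near a bifurcation surface or a curvature maximum, couplings of first order in matter derivatives exist if and only if a certain period is independent of the mass. Every bounded analytic holonomy modification of the standard form violates this condition.
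\end{abstract}

\section{Introduction}

Holonomy modifications in midisuperspace models of loop quantum gravity deform the bracket of two Hamiltonian constraints. For the standard modification, the structure function becomes negative near the bound on extrinsic curvature \cite{JR,BBR}. Bojowald and Brahma \cite{BB} extended this result to all 2-dimensional dilaton models, including the Callan--Giddings--Harvey--Strominger (CGHS) model. They also found that the most direct ways of adding a scalar field are anomalous. The negative sign is interpreted as signature change, which would end deterministic evolution inside a black hole \cite{Loss}.

Later work has qualified both conclusions. Alonso-Bardaji and Brizuela confirmed the matter obstruction for a larger ansatz \cite{AB1}. They then found a different holonomy modification which accepts matter and has a non-negative structure function \cite{AB2}. Conditions are now known under which the structure function is the inverse spatial metric of a covariant geometry \cite{EMG,AB3,ZLMY}, and models that satisfy them have matter couplings \cite{EMGScalar} and covariant actions \cite{ZC}. The models of \cite{BB} do not satisfy these conditions; see also \cite{NoGo}. Moreover, the structure function changes if a multiple of the diffeomorphism constraint is added to the Hamiltonian constraint \cite{EMG}. These results leave open whether the signature change of \cite{BB} has an invariant meaning, and whether the matter obstruction is an artifact of an ansatz.

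In this paper, we answer both questions without assuming a space-time metric. First, we give a necessary and sufficient condition for matter to have a deterministic evolution. A negative structure function is needed for this condition to fail, but it is not enough. Secondly, we show that the condition always fails around a curvature maximum, for any number of scalar fields and any finite derivative order. For the usual sine modification, a coupling defined on the whole phase space is ill posed throughout the black-hole interior, up to the horizon. Finally, we identify the invariant behind the matter obstruction. It is a period integral, and it decides whether a coupling of the usual derivative order exists near a critical point of the mass function.

\section{2-Dimensional dilaton models}

\subsection{Constraints from a mass function}

We use canonical pairs $\{K(x),e(y)\}=\{p(x),r(y)\}=\delta(x-y)$ with $e>0$. The dilaton $r$ and the curvature component $K$ are scalars, while $e$ and $p$ are densities. We write $\nabla=e^{-1}\partial_x$ and $w=\nabla r$.

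A model is specified by a smooth mass function $m(r,K,w)$ such that $m_w=w\mu$ with a smooth function $\mu$. (Subscripts denote partial derivatives. Any $m$ even in $w$ qualifies.) The vacuum constraints are
\begin{equation}\label{H0}
 H_0=m_Kp+em_r+\mu w'\,,\qquad D_0=eK'-pr'\,.
\end{equation}
This form was derived in \cite{ZLMY} together with covariance equations for $m$, which we do not impose. Up to overall factors, it includes the vacuum constraints of \cite{AB2,ZC}. The identity
\begin{equation}\label{Abel}
 m'=wH_0+m_KD_0/e
\end{equation}
is the partial Abelianization of \cite{GP}. As shown in the Appendix,
\begin{equation}\label{HH}
 \{H_0[N],H_0[M]\}=D_0\left[\beta e^{-2}(NM'-MN')\right]\,,\qquad
 \beta=m_K\mu_K-\mu m_{KK}\,.
\end{equation}

The standard holonomy modifications have
\begin{equation}\label{hol}
 m=a(r)\left(\tfrac12w^2-g(r,K)\right)+W(r)\,,\qquad \beta=a^2g_{KK}\,,
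\end{equation}
with $a>0$. The dilaton potential is contained in $W$. With $K=K_\varphi$, $e=E^\varphi$ and $p=K_x$, the spherically symmetric constraint of \cite{BB} with modification function $f_1$ corresponds to $r=E^x/2$, $a=\sqrt{E^x}$ and $g=f_1/2$. Their constraint with a simplified kinetic term, used for the CGHS model, corresponds to $r=E^x$, $a=1/4$ and $g_K=16f$. Scale-dependent holonomies are included through the $r$-dependence of $g$.

\subsection{Boost orbits}\label{s:Boost}

A {\em vacuum slice} is a solution of $H_0=D_0=0$ on an interval. By (\ref{Abel}), $m$ is constant on it. On a vacuum slice, the flow $\delta_N=\{\,\cdot\,,H_0[N]\}$ acts on functions of $(r,K,w)$ by
\begin{equation}\label{flow}
 \delta_N=NA+(\nabla N)B\,,\qquad A=m_r\partial_K-m_K\partial_r\,,\qquad
 B=m_w\partial_K-m_K\partial_w\,.
\end{equation}
In addition, $\delta_Ne$ is proportional to $N$, and $\delta_Np=e\mu\nabla^2N$ up to terms in $N$ and $N'$; see the Appendix.

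A lapse that vanishes at a point tilts the slice around this point, and acts there by a multiple of $B$. We call the non-constant integral curves of $B$ {\em boost orbits}, and denote their parameter by $\theta$. They follow the level curves of $m$ in the $(K,w)$-plane at fixed $r$. From $Bw=-m_K$ we obtain $B^2w=\beta w$. Thus $w$ solves the Hill equation
\begin{equation}\label{Hill}
 \frac{\d^2s}{\d\theta^2}=\beta s
\end{equation}
on every boost orbit. This solution is non-trivial because $B\neq0$ and $w=0$ imply $m_K\neq0$. An {\em arc} will be a compact embedded segment of a boost orbit. It has {\em conjugate points} if some non-zero solution of (\ref{Hill}) vanishes twice on it.

Our derivations are made where $(m_K,\mu)\neq(0,0)$, which includes all points with $B\neq0$. There, smearing functions are determined by their flow:
\begin{quote}\em
(U) If $f$ and $\xi$ have compact support and the flow of $H_0[f]+D_0[\xi]$ vanishes at a vacuum slice, then $f=\xi=0$.
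\end{quote}
Indeed, where $\mu\neq0$, the equations $\delta e=\delta p=0$ form a regular linear system of ordinary differential equations for $(\xi,f,f')$. Where $m_K\neq0$, the equation $\delta r=0$ gives $f=\xi r'/m_K$, and $\delta e=0$ is then a regular linear first-order equation for $\xi$. The set of points near which $f=\xi=0$ is therefore open and closed, and it is not empty.

\subsection{Slices as curves}\label{s:Curves}

Vacuum slices can be represented as curves in a plane with coordinates $r$ and $T$, where $T$ generalizes the Killing time used by Kucha\v{r} \cite{Kuchar}. No metric is needed.

Near a boost orbit, we parameterize its surface $m=m_0$ by $(r,\theta)$ such that $B=\partial_\theta$. We choose a second solution $\tau(r,\theta)$ of (\ref{Hill}), smooth in $r$, with
\begin{equation}\label{Wr}
 w\tau_\theta-\tau w_\theta=1\,.
\end{equation}
The vector $\sigma=(w,\tau)$ then has a polar angle $\Theta$ with $\Theta_\theta=|\sigma|^{-2}>0$. Solutions of (\ref{Hill}) are linear functions of $\sigma$. An arc therefore has conjugate points exactly if $\Theta$ increases along it by at least $\pi$.

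Consider a curve $(r(x),T(x))$ with a smooth function $\theta(x)$ such that
\begin{equation}\label{tangent}
 (r',T')=e\,\sigma(r,\theta)\,,\qquad e>0\,.
\end{equation}
This equation defines $e$, and $(r,\theta)$ defines $K$ and $w=r'/e$. We obtain $p$ from $D_0=0$ where $w\neq0$, and from $H_0=0$ where $m_K\neq0$. By (\ref{Abel}), the two definitions agree and both constraints hold. The curve thus defines a vacuum slice.

We now show that a family of such curves with velocity
\begin{equation}\label{velocity}
 (\dot r,\dot T)=N\sigma_\theta+N^xe\,\sigma
\end{equation}
solves Hamilton's equations with lapse $N$ and shift $N^x$. This is clear for the shift. The flow $\delta_N$ preserves $m$ and the constraints, and $\delta_Nr=Nw_\theta$. Since $(r,ew,e\tau)$ locally determines the slice, it remains to check that $\delta_N(e\tau)=(N\tau_\theta)'$.

On functions of $(r,K,w)$, the operator $wA+m_K\nabla+(\nabla w)B$ equals $(\nabla m)\partial_K=0$. For $w\neq0$, put $y=\tau/w$, so that $By=w^{-2}$ and $e\tau=r'y$. Then
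\begin{equation}
 \delta_N(r'y)=-(Nm_K)'y-Nm_Ky'-\frac{Nw'}{w^2}+\frac{N'}{w}
 =\left(N\Bigl(\frac1w-m_Ky\Bigr)\right)'=(N\tau_\theta)'\,.
\end{equation}
The identity extends to $w=0$ by continuity in the direction of the curve. By (\ref{Wr}), every deformation of a curve is of the form (\ref{velocity}) for a unique lapse and shift, which vanish where the curve is at rest.

\section{Matter couplings}

\subsection{Anomaly freedom and well-posed evolution}\label{s:Def}

Let $U$ be an open set of values of $(r,K,w)$. A {\em coupling on $U$} consists of $n\geq1$ scalar fields $\phi$ with momenta $\pi$, and constraints
\begin{equation}
 H=H_0+h\,,\qquad D=D_0+\pi\cdot\phi'\,.
\end{equation}
Here $h$ is any smooth density of weight one that depends on finitely many derivatives of all the fields and is at least quadratic in the matter fields. It must be defined for small matter fields whenever $e>0$ and $(r,K,w)\in U$, for all values of $p$ and of the remaining gravitational derivatives. We include anomaly freedom in the definition, in the form
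\begin{equation}\label{first}
 \{H[N],H[M]\}=H[f]+D[\xi]\,.
\end{equation}
The functions $f$ and $\xi$ may be any smooth local functions of the fields, bilinear in $N$, $M$ and their derivatives. They need not agree with (\ref{HH}).

Let $h_2$ be the quadratic part of $h$. Linearizing in $\psi=(\phi,\pi)$ along a path of vacuum slices gives
\begin{equation}\label{test}
 \dot\psi=L\psi:=\left\{\psi,\,h_2[N]+\textstyle\int N^x\pi\cdot\phi'\,\d x\right\}\,.
\end{equation}
The differential operator $L$ vanishes outside the supports of $N$ and $N^x$.

We call the coupling {\em well posed} if the following holds for every smooth path of vacuum slices in $U$ whose lapse and shift have a fixed compact support. For each smooth initial $\psi$, equation (\ref{test}) has a unique smooth solution, which is also smooth in any parameters of the path. The lapse may vanish or change sign, as usual for hypersurface deformations. Paths can be reversed, and so well-posed evolution is invertible.

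The existence of a well-posed coupling does not depend on the choice of generators. If $H_0$ is replaced by $C_1H_0+C_2D_0$, with local gravitational functions $C_1\neq0$ and $C_2$, then $C_1H+C_2D$ is a coupling for the new generator. Only the lapse and shift in (\ref{test}) are relabeled. Point transformations of $(r,K)$, such as the one applied to the kinetic term in \cite{BB}, likewise map couplings to couplings.

Anomaly freedom implies path independence \cite{Teitelboim,HKT}, which we need in the following form. Consider a two-parameter family of vacuum slices, generated in $s$ and $t$ by combinations ${\cal G}_s$ and ${\cal G}_t$ of $H$ and $D$ with compactly supported smearing functions. By (\ref{first}),
\begin{equation}
 \Omega=\partial_s{\cal G}_t-\partial_t{\cal G}_s+\{{\cal G}_t,{\cal G}_s\}
\end{equation}
is again a combination of constraints. At $\psi=0$, its flow is the difference of the two mixed derivatives of the family, which is zero. By (U), its smearing functions vanish there. The part of its flow linear in $\psi$ then vanishes as well:
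\begin{equation}\label{flat}
 [\partial_t-L_t,\,\partial_s-L_s]=0\,.
\end{equation}

Now let the coupling be well posed, and let $s$ label paths $0\leq t\leq1$ with common endpoints. Solve the $t$-equation with $s$-independent initial data. By (\ref{flat}), $(\partial_s-L_s)\psi$ solves the same equation. It vanishes at $t=0$, and hence everywhere. Since $L_s=0$ at $t=1$, the final $\psi$ is independent of $s$.

\subsection{Characteristic speeds}\label{s:Speeds}

We call a coupling {\em first order} if $h_2$ depends on matter only through $\phi$, $\phi'$ and $\pi$. Its coefficients may still contain gravitational derivatives of any finite order. With $\Psi=(\phi',\pi)$, we write
\begin{equation}
 h_2=\frac{\Psi^TS\Psi}{2e}+\mbox{terms with a factor of }\phi\,,\qquad
 J=\begin{pmatrix}0&1\\1&0\end{pmatrix}\,,\qquad V=JS\,,
\end{equation}
where $S$ is a symmetric $2n\times2n$ matrix. The principal part of (\ref{test}) is $\dot\Psi=(N^x+NV/e)\Psi'$, so the eigenvalues of $V$ are the characteristic speeds. We will show that, on vacuum slices, $V$ depends only on $(r,K,w)$ and obeys
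\begin{equation}\label{Riccati}
 BV+V^2=\beta\,.
\end{equation}

At $\psi=0$, subtract (\ref{HH}) from (\ref{first}). The result is a combination of vacuum constraints that vanishes identically. By (U), we have $f=0$ and $\xi=\beta e^{-2}(NM'-MN')$ on vacuum slices. The quadratic part of (\ref{first}) is then
\begin{equation}\label{quad}
 \int\d x\left(N\delta_Mh_2-M\delta_Nh_2+(NM'-MN')\Bigl(\frac{\partial h_2}{\partial\pi}\cdot\frac{\partial h_2}{\partial\phi'}-\frac{\beta}{e^2}\,\pi\cdot\phi'\Bigr)\right)=0\,.
\end{equation}
Rapidly oscillating $\Psi$ show that the $\Psi\Psi$-part of the integrand vanishes pointwise. At a point where $M=0$ and $N=1$, this gives
\begin{equation}\label{dS}
 \delta_MS=-(\nabla M)(SJS-\beta J)\,.
\end{equation}

Where $\mu\neq0$, the constraints determine $\nabla K$ and $\nabla w$. The independent scalars on vacuum slices are then $(r,K,w)$ and $q_j=\nabla^j(p/e)$ with $j\geq0$. Where $m_K\neq0$, we may use $q_j=\nabla^{j+1}w$ instead. Let $q_j$ be the highest variable in $S$, and choose $M$ such that $\nabla^{j+2}M=1$ at the given point while all its lower derivatives vanish. Then $\delta_Mq_j$ equals $\mu$ or $-m_K$, respectively, and the lower variables do not change. By (\ref{dS}), $\partial S/\partial q_j=0$. Descending in $j$, we find $S=S(r,K,w)$. Equations (\ref{dS}) and (\ref{flow}) now give (\ref{Riccati}).

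The Riccati equation (\ref{Riccati}) is an ansatz-free counterpart of the anomaly equations in \cite{AB2}. It is linearized by (\ref{Hill}): for any solution $s$,
\begin{equation}\label{Y}
 Y=Bs-sV\qquad\mbox{satisfies}\qquad BY=-VY\,.
\end{equation}
In particular, $\det Y$ vanishes either everywhere or nowhere on an orbit.

\subsection{Exact couplings}\label{s:Exact}

Conversely, solutions of the Riccati equation give couplings, with full back-reaction. Let $v_\pm=\varrho\pm\sqrt{\epsilon}\,\nu$ solve $Bv+v^2=\beta$ on $U$, with real $\varrho$, $\nu$ and $\epsilon=\pm1$. Equivalently,
\begin{equation}\label{rhonu}
 B\varrho+\varrho^2+\epsilon\nu^2=\beta\,,\qquad B\nu+2\varrho\nu=0\,.
\end{equation}
For any $Z(r)>0$ and any potential $u(r,\phi)=O(\phi^2)$, we define
\begin{equation}\label{h}
 h=\frac{\nu}{2e}\left(\frac{\pi^2}{Z}+\epsilon Z\phi'^2\right)+\frac{\varrho}{e}\,\pi\phi'+e\,u(r,\phi)\,.
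\end{equation}

This density contains neither $p$ nor derivatives of $K$ or $e$. The gravitational variables therefore do not contribute to $\{h[N],h[M]\}$. The terms with $N'$ in (\ref{flow}) are valid off shell, so the cross terms with $H_0$ give $\int(NM'-MN')e^{-1}Bh\,\d x$, where $B$ acts on $\nu$ and $\varrho$. The matter bracket gives $\int(NM'-MN')h_\pi h_{\phi'}\,\d x$. By (\ref{rhonu}),
\begin{equation}
 \frac{Bh}{e}+h_\pi h_{\phi'}=\frac{B\nu+2\varrho\nu}{2e^2}\left(\frac{\pi^2}{Z}+\epsilon Z\phi'^2\right)+\frac{B\varrho+\varrho^2+\epsilon\nu^2}{e^2}\,\pi\phi'=\frac{\beta}{e^2}\,\pi\phi'\,.
\end{equation}
The total constraints thus obey (\ref{HH}) off shell, with the same $\beta$.

For $\epsilon=1$ and $\nu>0$, the kinetic energy is positive. The variables $\pi/\sqrt Z\pm\sqrt Z\phi'$ and $\phi$ then obey a linear system with diagonal principal part and real speeds. It is solved along characteristics, and the coupling is well posed. For $\epsilon=-1$ and $\nu\neq0$, the matter equations are elliptic.

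The covariance condition of \cite{EMG,AB3,ZLMY} reads $B\beta=0$ in our notation. In that case, $v_\pm=\pm\sqrt\beta$ is a solution, and (\ref{h}) is the known minimal coupling to the emergent metric. The construction itself does not require $B\beta=0$.

\section{Signature change}

Our main result is the following criterion.
\begin{quote}\em
Let $\gamma$ be an arc of a boost orbit. A well-posed coupling exists on some neighborhood of $\gamma$ if and only if $\gamma$ has no conjugate points. If it has conjugate points, every first-order coupling is elliptic at every point of $\gamma$.
\end{quote}

\subsection{Arcs without conjugate points}

If $\gamma$ has no conjugate points, $\Theta$ increases along it by less than $\pi$. There are then two independent linear functions of $\sigma$ that are positive on $\gamma$, and hence two independent positive solutions $s_\pm$ of (\ref{Hill}).

We extend them to a flow box around $\gamma$ by solving (\ref{Hill}) with constant initial data on a transversal surface. They remain positive on a smaller neighborhood. There, $v_\pm=Bs_\pm/s_\pm$ are real solutions of the Riccati equation. They are distinct because the Wronskian is not zero, and we label them such that $v_+>v_-$. Equation (\ref{h}) with $\epsilon=1$ is a well-posed coupling.

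\subsection{Arcs with conjugate points}\label{s:Conj}

For first-order couplings, the argument is short. Suppose $V$ has a real eigenvalue $v$ at some point of $\gamma$. Take the solution with $s=1$ and $Bs=v$ there. Then $\det Y=0$ along $\gamma$, by (\ref{Y}). By Sturm's separation theorem, every real solution has a zero on an arc with conjugate points. At this zero, $Y=Bs$ is a non-zero multiple of the identity, which is a contradiction. All characteristic speeds are therefore non-real.

For couplings of arbitrary order, we use the curves of Sec.~\ref{s:Curves}. Let $(\ell,\tilde\ell)$ be linear coordinates on the $(r,T)$-plane, and let ${\cal O}$ be an open rectangle in these coordinates. We say that $\ell$ is {\em unrestricted} in ${\cal O}$ if all directions of increasing $\ell$, at all points of ${\cal O}$, are realized by $\sigma(r,\theta)$ for a smooth choice of $\theta$ within $U$. Every graph $\tilde\ell=z(\ell)$ in ${\cal O}$ is then a vacuum slice. We first show:
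\begin{quote}\em
(S) If the coupling is well posed and $\ell$ is unrestricted, a compactly supported deformation through such graphs cannot enlarge the support of $\psi$, measured in $\ell$.
\end{quote}

We use $x=\ell$ on all slices. The graphs form a convex set. By Sec.~\ref{s:Def}, the evolution from $z_0$ to $z_1$ is therefore independent of the path. Suppose that $\psi$ initially vanishes on an open interval around $x_0$. Choose $0\leq\chi\leq1$ with compact support in this interval and $\chi=1$ near $x_0$, and move along straight lines
\begin{equation}
 z_0\ \longrightarrow\ z_0+\chi\,(z_1-z_0)\ \longrightarrow\ z_1\,.
\end{equation}
In the first step, $L$ is supported where $\psi=0$, so that $\psi$ does not change. In the second step, $L$ vanishes near $x_0$. The final $\psi$ thus vanishes near $x_0$, which proves (S).

Now let $\gamma\subset U$, located at $r=r_0$, have conjugate points. On a slightly longer segment of the orbit, $\Theta$ increases by more than $\pi$. Its range then contains in its interior two intervals $[\Theta_i,\Theta_i+\pi]$, $i=1,2$, with $\Theta_1<\Theta_2<\Theta_1+\pi$. The same is true for $r$ close to $r_0$.

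Let $\ell_i$ be a linear function of $(r-r_0,T)$ that increases in the directions $(\Theta_i,\Theta_i+\pi)$. Both $\ell_1$ and $\ell_2$ are unrestricted in a small square $|\ell_1|,|\ell_2|<\varepsilon$. The two choices of $\theta$ agree on directions in which both functions increase. Consider the slices
\begin{equation}
 \Sigma_t:\quad \ell_2=\ell_1+t\,\zeta(\ell_1)\,,\qquad 0\leq t\leq1\,,
\end{equation}
where $\zeta$ is supported in $|\ell_1|<\varepsilon/2$, with $0\leq\zeta<\varepsilon/2$, $|\zeta'|<1$ and $\zeta(0)>0$. They are graphs over $\ell_1$ as well as over $\ell_2$. The two parameterizations differ by a spatial diffeomorphism, under which (\ref{test}) is covariant.

Assume that the coupling is well posed. Choose $\eta>0$ so small that $\zeta>2\eta$ on $[-\eta,\eta]$. On $\Sigma_0$, where $\ell_1=\ell_2$, take non-zero data supported in $|\ell_1|\leq\eta$. Applying (S) to both coordinates, we find that the support on $\Sigma_1$ obeys $|\ell_1|\leq\eta$ and $|\ell_2|\leq\eta$. No point of $\Sigma_1$ satisfies both inequalities. The evolution therefore maps non-zero data to zero, contradicting its invertibility. This completes the proof of the criterion.

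\subsection{Modified Schwarzschild and CGHS models}

If $\beta\geq0$ on an arc, $|s|$ is convex and there are no conjugate points. A negative $\beta$ is thus necessary for signature change. It is not sufficient: by Sturm's theorem, an arc with $w\neq0$ has no conjugate points, whatever the sign of $\beta$. In the models (\ref{hol}), such arcs pass through the maximum of $g$. Near each of them, the unaltered constraint of \cite{BB} accepts hyperbolic matter.

For these models, $B=a(w\partial_K+g_K\partial_w)$. The boost orbits describe a particle with velocity $w$ in the potential $-g$, with energy
\begin{equation}
 E=\tfrac12w^2-g=(m-W)/a\,.
\end{equation}
In the Schwarzschild case, the mass is $-m$ and $2E=1+2m/\sqrt{E^x}$. The horizon is at $E=0$, and $E>0$ is the exterior. For $g\geq0$, $E>0$ and $w>0$, an explicit pair of solutions is
\begin{equation}
 s_\pm=w\left(1\pm2E\int_0^K\frac{\d k}{(2E+2g(r,k))^{3/2}}\right)\,.
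\end{equation}
It defines a coupling wherever both are positive. For the classical $g=K^2/2$, we obtain $s_\pm=w\pm K$ and $v_\pm=\pm a$. With $Z=E^x$, (\ref{h}) is then the usual Hamiltonian of a spherically symmetric scalar field.

The situation is different at a bounce. Suppose that $m$, at fixed $r$, has a strict local extremum at a point $(K_0,0)$. In (\ref{hol}), this happens at every strict local maximum of $g$, and the point describes the homogeneous slice of maximal curvature. By Sard's theorem, every neighborhood of the point contains a regular closed level curve that surrounds it. On this orbit, $w$ vanishes at least twice. The criterion implies:
\begin{quote}\em
No neighborhood of such an extremum admits a well-posed coupling, for any number of scalar fields and any finite derivative order.
\end{quote}
This is the invariant form of the signature change found in \cite{BB}. The model of \cite{AB2} escapes it because the $(K,w)$-dependence of its mass function is $\cos^2(\lambda K)(1+\lambda^2w^2)$, which is extremal along a whole line.

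More follows if the coupling is defined for all $K$ and $w$, as one expects of an expression in holonomies. For $g=\sin^2(\lambda K)/(2\lambda^2)$, all orbits with $-1/(2\lambda^2)<E<0$ are closed and cross $w=0$ twice. Well-posedness then fails at every radius inside the horizon. By comparison, $\beta$ is negative on homogeneous slices only for $E<-1/(4\lambda^2)$.

In the exterior, $K$ runs over the real line along each orbit, while $w>0$ stays bounded. The slope $T'/r'=y=\int_0^K\d k/(aw^3)$ therefore takes all real values, and $r$ is unrestricted. By (S), a coupling that is defined for all $K$ and well posed in the exterior cannot carry a signal from one radius to another. These conclusions hold for every dilaton potential.

\section{Obstructions to matter at critical points}

The couplings constructed so far avoid the zeros of $B$. We now assume that $m$ is real analytic, and consider a point $(r_0,K_0,0)$ with $m_K=0$ and $\mu m_{KK}\neq0$. It is a saddle of $m$ if $\beta>0$ there, and an extremum if $\beta<0$. In the models (\ref{hol}) with a minimum of $g$ at $K=0$, the saddle $K=w=0$ is the bifurcation surface of the horizon.

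By the holomorphic Morse lemma with parameters, there are local complex coordinates $z_\pm(r,K,w)$ on the $(K,w)$-plane such that
\begin{equation}
 I:=m-m_{\rm c}(r)=z_+z_-\,,
\end{equation}
where $m_{\rm c}(r)$ is the critical value. The nearby complex level curves are annuli. We define the period
\begin{equation}\label{period}
 {\cal P}(r,m)=\oint\frac{\d K}{w}
\end{equation}
around the circle $|z_+|=|z_-|$. At an extremum, this circle is homologous to the real closed orbit. We will show:
\begin{quote}\em
A first-order coupling exists on some neighborhood of the critical point if and only if $\partial{\cal P}/\partial m=0$ for all nearby $r$ and $m$. In this case, there is a hyperbolic coupling at a saddle and an elliptic one at an extremum.
\end{quote}

\subsection{The period and the Hill equation}

In Morse coordinates, $B=b\Lambda$ with $\Lambda=z_+\partial_{z_+}-z_-\partial_{z_-}$. The function $b$ is holomorphic, and $b^2=\beta\neq0$ at the critical point. Separating the powers of $z_+z_-$ in a Taylor series, we write
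\begin{equation}
 \mu/b=c(r,I)+\Lambda\kappa
\end{equation}
with holomorphic $c$ and $\kappa$. Let $\alpha=\frac12\log(z_+/z_-)$, so that $\Lambda\alpha=1$. On a level curve, $\d K/w=\mu\,\d\theta=(\mu/b)\,\d\alpha$. Hence ${\cal P}=2\pi{\rm i}\,c$.

The function $F=c\alpha+\kappa$ obeys $BF=\mu$. In coordinates $(K,m)$, we have $B=m_w\partial_K$ and therefore $\partial_KF=1/w$. Differentiating by $m$ gives $B(-\partial_mF)=w^{-2}$. Since $\partial_m=(w\mu)^{-1}\partial_w$ at fixed $K$,
\begin{equation}
 -\partial_mF=-c_I\alpha+\frac{\tau_0}{w}\,,\qquad
 \tau_0:=-\frac{c\,\alpha_w+\kappa_w}{\mu}\,.
\end{equation}
The product $I\tau_0$ is holomorphic, and we obtain
\begin{equation}\label{tau0}
 B(\tau_0/w)=w^{-2}+b\,c_I\,.
\end{equation}

\subsection{Necessity}

Suppose that a smooth first-order coupling exists. At fixed $r$, the Taylor series of $V$ at the critical point is a formal solution of (\ref{Riccati}). We use (\ref{Y}) with $s=w$, so that $Y=-m_K-wV$. Its determinant is a non-zero series because it equals $m_K^{2n}$ at $w=0$. From $B(Y^{-1})=Y^{-1}V$ we find $B(Y^{-1}/w)=-w^{-2}$ times the identity matrix. Taking the trace and adding (\ref{tau0}) gives
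\begin{equation}\label{G}
 \Lambda G=c_I\,,\qquad G:=\frac{\tau_0}{w}+\frac{{\rm tr}\,Y^{-1}}{2nw}\,.
\end{equation}

Since $G$ is a quotient of formal power series, it has an expansion in homogeneous rational functions of $z_\pm$. The operator $\Lambda$ preserves degrees. Write the term of degree $2k$ as $I^kR_k(z)$, with a rational function $R_k$ of $z=z_+/z_-$. If $c_I=\sum_kd_kI^k$, then (\ref{G}) reads $2z\,\d R_k/\d z=d_k$. The derivative of a rational function has no residue, and so $d_k=0$ for all $k$. Thus $\partial{\cal P}/\partial m=0$.

\subsection{Sufficiency}

If $c_I=0$, then (\ref{tau0}) shows that $\omega=I\tau_0$ is a holomorphic solution of
\begin{equation}\label{omega}
 wB\omega-\omega Bw=I\,.
\end{equation}
This equation is real, so we may replace $\omega$ by its real part on real $(r,K,w)$. Applying $B$ shows that $\omega$ solves (\ref{Hill}). It follows that $\omega=0$ at the critical point. By (\ref{omega}), the linear parts of $\omega$ and $w$ are independent.

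The two branches $z_\pm=0$ are invariant under $B$, and they are transversal to $w=0$ because $m_{KK}\neq0$. On each branch, (\ref{omega}) implies that $\omega/w$ is a constant $k_\pm(r)$. The solution $s_\pm=\omega-k_\pm w$ of (\ref{Hill}) vanishes on $z_\pm=0$ and has a non-zero linear part. It is therefore $z_\pm$ times a non-vanishing holomorphic function.

Consequently, $v_\pm=Bs_\pm/s_\pm$ are holomorphic solutions of the Riccati equation, equal to $\pm b$ at the critical point. At a saddle, both branches are real and so are $v_\pm$. At an extremum, complex conjugation exchanges the branches, and $v_-=\bar v_+$. Equation (\ref{h}) gives the required coupling, with $\epsilon=1$ and $\epsilon=-1$, respectively.

\subsection{Bounded modification functions}

For the models (\ref{hol}), ${\cal P}$ is a mechanical period. At a maximum of $g$, it is the period of oscillations in the potential $-g$. At a minimum, the substitution $w\to{\rm i}w$ shows that it is a constant multiple of the period in the potential $g$. The condition for a coupling is that these oscillations be isochronous.

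Let $g$ be analytic and bounded for all real $K$. On either side, the potential well extends to the nearest critical point or to infinity, and it has a finite height there. Below the lower of the two heights, the period is an analytic function of the energy. It diverges as this height is approached, because the limiting motion takes an infinite time. The period therefore cannot be constant on any interval, and we conclude:
\begin{quote}\em
For a bounded analytic $g$ and any dilaton potential, no first-order coupling exists near a point with $w=0$, $g_K=0$ and $g_{KK}\neq0$.
\end{quote}
No assumption on hyperbolicity, positivity or the classical limit of the coupling has been made. For $g=\sin^2(\lambda K)/(2\lambda^2)$, the period at the bifurcation surface is a complete elliptic integral with squared modulus $-2\lambda^2E$. It is proportional to $1-\frac12\lambda^2E+O(\lambda^4E^2)$. The obstruction is thus present at the first order in $\lambda^2$, and for black holes of any mass.

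\section{Conclusions}

We have replaced the sign of the structure function by a necessary and sufficient criterion for deterministic matter evolution, given by the absence of conjugate points on boost orbits. It confirms signature change at the curvature maximum of the models of \cite{BB}, at any finite derivative order and for any choice of generators. It also shows that a negative structure function alone does not imply signature change. The matter obstruction of \cite{BBR,BB,AB1} can be circumvented near any arc without conjugate points. At critical points, we have proved it for all first-order couplings unless the period (\ref{period}) is independent of the mass.

Well-posedness has been defined here for matter equations linearized around vacuum. We have not treated dust, infinite derivative expansions or operator ordering. Whether higher matter derivatives can remove the period obstruction at a saddle remains open. At an extremum, they cannot restore well-posed evolution.

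\appendix
\section{Brackets of the vacuum constraints}

We use $m_{Kw}=w\mu_K$, $m_{rw}=w\mu_r$ and $K'-wp=D_0/e$. The variation of $H_0[N]$ by $w$, at fixed $r$, $K$, $p$ and $e$, is then $-eQ_N$ with
\begin{equation}
 Q_N=\frac{\mu N'}{e}+\frac{N\mu_KD_0}{e^2}\,.
\end{equation}
We also define $C=m_{KK}p+em_{rK}+\mu_Kw'$, which obeys $m_K'=wC+m_{KK}D_0/e$. Taking into account that $w=r'/e$, we have
\begin{align}
 \delta_Nr&=-\frac{\delta H_0[N]}{\delta p}=-Nm_K\,,&
 \delta_Np&=\frac{\delta H_0[N]}{\delta r}=N(m_{rK}p+em_{rr}+\mu_rw')+Q_N'\,,\nonumber\\
 \delta_Ne&=-\frac{\delta H_0[N]}{\delta K}=-NC\,,&
 \delta_NK&=\frac{\delta H_0[N]}{\delta e}=Nm_r+wQ_N\,.
\end{align}
It follows that $\delta_Nw=-m_K\nabla N-Nm_{KK}D_0/e^2$. These equations give (\ref{flow}) on vacuum slices, and they show that its terms with $N'$ hold off shell.

Terms proportional to $NM$ cancel in the antisymmetric bracket. One integration by parts gives
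\begin{align}
 \{H_0[N],H_0[M]\}&=\int\d x\,N\left(wCQ_M+m_KQ_M'\right)-(N\leftrightarrow M)\nonumber\\
 &=-\int\d x\left(\frac{Nm_{KK}D_0}{e}+N'm_K\right)Q_M-(N\leftrightarrow M)\nonumber\\
 &=\int\d x\,(NM'-MN')\,\frac{m_K\mu_K-\mu m_{KK}}{e^2}\,D_0\,,
\end{align}
which is (\ref{HH}). The brackets with $D_0$ have their classical form because both constraints are densities.

\end{document}
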